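\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}

\title[Band moves via general position]{Band moves for surfaces in 4-manifolds via general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes, Kim and Miller proved that two banded unlink diagrams in a Kirby diagram describe isotopic surfaces exactly when they are related by band moves. We give a short proof of this theorem. A diagram is read off from a generic surface in one downward sweep, with no normal forms and no reordering of critical points. All four slide and swim moves come from a single general position argument in a $3$-manifold.
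\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed surface in a smooth $4$-manifold can be drawn inside a Kirby diagram. An unlink records the minima of the surface, and bands attached to the unlink record its saddles. To compute with these \emph{banded unlink diagrams}, one needs to know when two of them describe the same surface.

For surfaces in $S^4$, Yoshikawa~\cite{Y} proposed a list of moves, and Swenton~\cite{Sw} and Kearton and Kurlin~\cite{KK} showed that the list is complete. Chterental~\cite{Ch} later derived the case of links of spheres from Roseman's theorem. Hughes, Kim and Miller~\cite{HKM20} added moves involving the handles of the ambient manifold and solved the problem in general. This paper gives a simpler proof of their theorem.

\begin{maintheorem}
Let $\K$ be a Kirby diagram of a closed oriented $4$-manifold $X$, and let $(L,v)$ and $(L',v')$ be banded unlink diagrams in $\K$. The surfaces they describe are isotopic in $X$ if and only if the diagrams are related by finitely many band moves.
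\end{maintheorem}

The proof in~\cite{HKM20} takes a generic surface through a series of normal forms. It shows that the choices at each stage affect the diagram only by band moves, and then examines each kind of singularity in a generic isotopy. The later proof in~\cite{HKM25}, which covers immersed surfaces, also works with auxiliary classes of standard surfaces.

We leave the surface where it is. We sweep through its level sets from top to bottom, carrying along a record, called a \emph{state}, of the saddles and minima passed so far. A state is essentially one-dimensional, so it can be moved out of the way of each new critical point. Proposition~\ref{prop:transport} shows that it does not matter how this is done. Invariance under isotopy then follows because being out of the way is an open condition. An exchange of critical values needs no separate treatment, and the $1$- and $3$-handles play no part in the sweep.

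The idea of a sweep is not new. Kearton and Kurlin~\cite[Proposition 2.6]{KK} build the diagram of a surface in $\R^4$ by carrying bands through its level sets, and both~\cite{KK} and~\cite{HKM20} obtain slides and swims from the choices in resolving a collision. Defining maps on elementary cobordisms and comparing them by Cerf theory is also a standard method; see~\cite{J}. What we add is a notion of state for which each step of the sweep is a well-defined map, in any $4$-manifold. It has \emph{pockets}, which let us treat minima as points, and a \emph{marking}, which keeps track of the $2$-handles.

Besides transversality and isotopy extension, we quote two results: Cerf's description of generic paths of functions, and the uniqueness of trivial disks, which is needed to say what surface a diagram describes. We do not assume the case $X=S^4$.

\subsection*{Outline}
\begin{itemize}
\item[] \textbf{Section~\ref{sec:diagrams}:} We recall diagrams and band moves, and check that the moves preserve the surface.
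\item[] \textbf{Section~\ref{sec:states}:} We define states and carry them past a single critical point.
\item[] \textbf{Section~\ref{sec:calculus}:} We sweep a generic surface and prove the theorem.
\end{itemize}

\section{Banded unlink diagrams}\label{sec:diagrams}

\subsection{Level sets}
Throughout, $X$ is smooth, closed, connected and oriented. Surfaces in $X$ are smooth, closed and embedded, but need not be connected or orientable. The Kirby diagram $\K$ comes from a self-indexing Morse function $h\colon X\to[0,4]$ with one minimum and one maximum, together with a gradient-like flow. Put $Y=h^{-1}(3/2)$ and $Y'=h^{-1}(5/2)$. Let $C\subset Y$ be the framed attaching link of the $2$-handles and $C'\subset Y'$ their belt link. The flow identifies $Y\setminus C$ with $Y'\setminus C'$.

Each of $h^{-1}[0,3/2]$ and $h^{-1}[5/2,4]$ is a regular neighborhood of a graph. We redefine $h$ and the flow on these two regions, once and for all, so that:
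\begin{itemize}
\item $G=h^{-1}\{0,4\}$ is the union of two graphs;
\item the only critical points outside $G$ are those of index $2$;
\item near an interior point of an edge of $G$, the function $h$ is $|y|^2$ or $4-|y|^2$ in suitable coordinates $(x,y)\in\R\times\R^3$.
\end{itemize}
A model for such a region is a small sublevel set of $q(x_1,x_2)^2+x_3^2+x_4^2$, where $\{q=0\}$ is a plane chain of loops with transverse double points. If the region is a ball, we leave $h$ alone there and the graph is a point.

The flow now identifies $h^{-1}(t)$ with $Y$ for $0<t<2$ and with $Y'$ for $2<t<4$. It identifies the nonsingular part of $h^{-1}(2)$ with $Y\setminus C$. A surface $\Sigma$ missing the index-$2$ points thus gives a \emph{movie} $K_t=\Sigma\cap h^{-1}(t)$, played in $Y'$ above height $2$ and in $Y$ below it.

\subsection{Diagrams}
A \emph{band} for a link $L$ is an embedded square that meets $L$ in two opposite edges, its \emph{feet}. The other two edges are \emph{free}. The \emph{core} of the band is the midline joining the feet, and the \emph{cocore} is the midline joining the free edges. If $v$ is a finite family of disjoint bands, we call $(L,v)$ a \emph{banded link} and write $L_v$ for the link obtained by replacing the feet with the free edges.

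\begin{definition}
A \emph{banded unlink diagram} is a banded link $(L,v)$ in $Y\setminus C$ such that $L$ bounds disjoint disks $D_-\subset Y$ and $L_v$ bounds disjoint disks $D_+\subset Y'$. It \emph{describes} the surface
\[
\Sigma(L,v)=(D_-\times\{1\})\cup(L\times[1,\tfrac32])\cup(v\times\{\tfrac32\})\cup(L_v\times[\tfrac32,3])\cup(D_+\times\{3\}),
\]
with corners smoothed, and every surface isotopic to it.
\end{definition}

An unlink in the boundary of $\natural^k(S^1\times B^3)$ bounds a unique system of boundary-parallel disks, up to isotopy relative to the boundary. This is due to Livingston~\cite{Li} for $k=0$ and to Meier and Zupan~\cite[Section 2]{MZ} in general. So the isotopy class of $\Sigma(L,v)$ depends neither on $D_\pm$ nor on our redefinition of $h$, and it is the class used in~\cite{HKM20,HKM25}.

\subsection{Band moves}\label{sec:moves}
To \emph{swim} a strand through a band $b$ is to hold it perpendicular to $b$ and move it in through one foot, along the core, and out through the other foot. The \emph{band moves} are isotopy in $Y\setminus C$ and the following moves and their inverses.
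\begin{enumerate}[(1)]
\item \emph{Cup.} Add an unknot and one band joining it to $L$. The unknot bounds a small disk that meets nothing else.
\item \emph{Cap.} Add a small flat band that cuts a small unknot off an arc of $L$.
\item \emph{Band slide.} Move a foot of a band $a$ along a free edge of another band $b$, from one end of $b$ to the other.
\item \emph{Band swim.} Swim a band $a$ through another band $b$.
\item \emph{$2$-handle-band swim.} Swim a strand of $C$ through a band $b$. This is done by an ambient isotopy $k_u$, supported near the path of the strand, that preserves $L_b$ and the other bands. To keep $C$ in place, we record the result as $k_1^{-1}(L,v)$.
\item \emph{$2$-handle-band slide.} Slide a band $a$ over a component of $C$, following its framing.
\end{enumerate}

In~\cite{HKM20} diagrams are drawn in the exterior of $\K$, and isotopy in $Y\setminus C$ is replaced by isotopy in that exterior together with slides over the dotted circles. The two formulations are equivalent. Up to a collar, $Y\setminus C$ is the exterior of $\K$ with a $0$-framed solid torus filled in at each dotted circle. Banded links, and the moves (1)--(6), can be pushed off the cores of these solid tori. A generic isotopy passes a strand or a band through a core finitely many times, and each passage is a slide over a dotted circle.

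\begin{remark}\label{rem:crossing}
Each of the moves (3)--(6) is an isotopy with a single crossing, and conversely each such crossing is the corresponding move. In (3) and (4), the band $a$ moves as a band for $L_b$. Either its foot passes an endpoint of the cocore of $b$, or it crosses the interior of that cocore. In (5), $C$ moves in the complement of $L_b$ and crosses the cocore of $b$. In (6), the band $a$ moves in $Y'$ and crosses $C'$.
\end{remark}

\begin{lemma}\label{lem:easy}
A band move takes a banded unlink diagram to a banded unlink diagram describing the same surface.
\end{lemma}

\begin{proof}
Each move changes $L\subset Y$ and $L_v\subset Y'$ only by isotopy and by adding or deleting a split unknot. So the result is a banded unlink diagram.

An isotopy in $Y\setminus C$ can be applied to all levels at once. For the other moves we use two kinds of isotopy of $\Sigma(L,v)$. First, a band may be raised or lowered along the flow, since it misses $C$ and the other bands. Second, an isotopy of a level $h^{-1}(t)$, $t\neq2$, may be applied to all levels on the far side of $t$ from $2$, and damped out just on the near side. If the movie is constant near $t$ and the isotopy preserves $K_t$, the damping does not change the surface.

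For (3), (4) and (6), raise $a$ to height $9/4$. By Remark~\ref{rem:crossing}, the move is the effect on $a$ of an isotopy of $Y'$ preserving the link just below $a$, so the second operation performs it. For (5), lower $b$ to height $5/4$ and apply the second operation to $k_u^{-1}$ just above $b$. For a cup, lower the new band to height $1$, where it and the small disk merely enlarge one disk of $D_-$. For a cap, raise the new band to height $3$, where it merely joins the small disk to another disk of $D_+$.
\end{proof}

From now on we apply band moves to arbitrary banded links in $Y\setminus C$. By the lemma, a sequence of moves that starts at a banded unlink diagram consists entirely of banded unlink diagrams.

\section{States on a link}\label{sec:states}

This section is three-dimensional. We let $M$ denote $Y$ or $Y'$, and $K$ a possibly empty link in $M$.

\subsection{States}

\begin{definition}
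A \emph{state} $S$ on $K$ consists of:
\begin{itemize}
\item a finite union $P\subset M\setminus K$ of disjoint closed balls, the \emph{pockets};
\item a link $O$ in the interior of $P$;
\item a family $v$ of disjoint bands for $K\cup O$;
\item if $M=Y$, a diffeomorphism $\phi\colon Y\to Y$, the \emph{marking}, such that $\phi(C)$ misses $K\cup O\cup v$.
\end{itemize}
The \emph{support} of $S$ is $|S|=P\cup v\cup\phi(C)$. If $M=Y$, the \emph{diagram} of $S$ is the banded link $\phi^{-1}(K\cup O,v)$ in $Y\setminus C$. If $M=Y'$, all references to $\phi$ are to be ignored.
\end{definition}

In the application, $K$ is a level of a surface, and $v$ and $O$ record the saddles and minima above that level. Bands and $\phi(C)$ may run through the pockets. The \emph{empty state} has no pockets and no bands, and its marking, if it has one, is the identity.

\begin{definition}
\emph{Equivalence} of states on $K$ is generated by three operations.
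\begin{enumerate}[(a)]
\item \emph{Deformation:} follow a smooth path of states on $K$.
\item \emph{Enlargement:} replace $P$ by another system of pockets containing it.
\item \emph{Move:} apply one of (1)--(6) to $(K\cup O,v)$, keeping $K$ and $P$ fixed and letting $\phi(C)$ play the role of $C$. The disk of a cup must lie in a pocket, and its boundary is added to $O$. Move (5) is recorded by replacing $\phi$ with $k_1\phi$. If $M=Y'$, only (1)--(4) are used.
\end{enumerate}
We write $\St(K)$ for the set of equivalence classes.
\end{definition}

Equivalent states in $Y$ have diagrams related by band moves.

Each move is specified by a \emph{guiding arc} joining the two objects involved. For a cup the arc runs from the link to a point in a pocket, and for a cap it is a point of the link. Up to deformation, the move can be performed in an arbitrarily small neighborhood of the union of $|S|$ and this arc.

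A diffeomorphism $f$ of $M$ takes $S$ to the state $fS=(fP,fO,fv,f\phi)$ on $fK$. This respects equivalence and does not change the diagram. So an isotopy of links $K_u$, extended to an ambient isotopy $f_u$, gives a bijection $\St(K_0)\to\St(K_1)$, which we call \emph{dragging}. Every smooth family of states $S_u$ on the links $K_u$ computes this bijection, because $f_u^{-1}S_u$ is a deformation. In particular, two such families that are equivalent for one value of $u$ are equivalent for all $u$.

\subsection{Events}
A \emph{flat disk} in a ball is an unknotted, properly embedded disk. We now list the ways in which a level $K$ can change into a lower level $K^-$.

\begin{definition}\label{def:event}
Suppose $K$ and $K^-$ agree outside a ball $B$ and meet $B$ within a flat disk $\Delta$. They differ by an \emph{event} with \emph{box} $B$ in the following cases.
\begin{itemize}
\item \emph{Maximum:} $K\cap B$ is empty and $K^-\cap B$ is a circle. The \emph{site} $A$ of the event is the center of $B$.
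\item \emph{Saddle:} $K\cap B$ and $K^-\cap B$ are the two ways of joining four points of $\partial\Delta$ by disjoint arcs. The site $A$ is an arc in $\Delta$ joining the two arcs of $K\cap B$.
\item \emph{Cusp:} $K\cap B$ and $K^-\cap B$ are single arcs. The site $A$ is a point inside the first arc.
\item \emph{Minimum:} $K\cap B$ is a circle and $K^-\cap B$ is empty. There is no site.
\end{itemize}
There is one more event, for which we put $A=B=C'$.
\begin{itemize}
\item \emph{Surgery:} $K$ lies in $Y'\setminus C'$, and $K^-$ is the same link in $Y\setminus C$.
\end{itemize}
A state $S$ on $K$ is \emph{clear} of an event if $|S|$ misses $B$. For a minimum we ask only that $P$ miss $B$.

A clear state determines a state $T(S)$ on $K^-$. For a maximum or a cusp, keep the same data. For a saddle, add to $v$ a band $b\subset\Delta$ joining the two arcs of $K^-\cap B$; it is unique up to isotopy in $\Delta$. For a minimum, add $B$ to $P$ and add the circle $K\cap B$ to $O$. For the surgery, keep the same data and put $\phi=\id$.
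\end{definition}

\begin{lemma}\label{lem:clear}
Given finitely many events with disjoint boxes, every state on $K$ can be deformed to be clear of all of them.
\end{lemma}

\begin{proof}
\emph{Step 1.} By an ambient isotopy fixing $K$, move the centers of the pockets off the sites and out of the boxes of the minima. Then shrink the pockets radially, by an ambient isotopy supported near them, until they too miss these sets.

\emph{Step 2.} By a small isotopy of the pair $(M,K)$, make $\phi(C)$ and the cores of the bands miss the sites, which have dimension at most one. Narrow the bands until they also miss the sites.

\emph{Step 3.} The box of a maximum, saddle or cusp is a regular neighborhood of its site in $(M,K)$. Expand a thin neighborhood of the site until it fills the box. This pushes the support out of the box.
\end{proof}

\subsection{Passing an event}

\begin{proposition}\label{prop:transport}
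For each event, $T$ induces a well-defined map $\St(K)\to\St(K^-)$.
\end{proposition}

\begin{proof}
For a cusp, $T$ is dragging along an isotopy in $\Delta$. For the other events we first show that clear states joined by a deformation have equivalent images. By Lemma~\ref{lem:clear}, $T$ is then defined on deformation classes, and it remains to check enlargements and moves.

\medskip\noindent\textbf{Case 1: a maximum, a saddle or the surgery.}
For a saddle we may assume, after an isotopy of $K^-$ in $\Delta$, that $K=(K^-)_b$ and that $A$ is the cocore of $b$.

Let $S_u$ be a deformation with $S_0$ and $S_1$ clear. Carry out the steps of Lemma~\ref{lem:clear} for all $u$ at once. The two ends stay clear throughout, so $T(S_0)$ and $T(S_1)$ change only by deformations. Step 1 succeeds for all $u$, since a generic path of points in a $3$-manifold misses $A$. Step 2 succeeds except at finitely many times. At each of these there is one transverse crossing: a core or $\phi(C)$ crosses the interior of $A$, or an endpoint of a core passes an endpoint of $A$. For a maximum there are no crossings, since $A$ is a point off $K$.

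After Step 3, then, $S_u$ is clear outside finitely many short intervals, during each of which one strand or one foot passes across $B$. Between these intervals, $T(S_u)$ is a deformation. Across each interval, by Remark~\ref{rem:crossing}, $T(S_u)$ changes by move (3), (4) or (5) for a saddle, and by move (6) for the surgery. Hence $T(S_0)$ and $T(S_1)$ are equivalent.

Now let $S'$ be an enlargement of $S$. The steps that clear $S'$ also clear $S$, and then $T(S')$ is an enlargement of $T(S)$.

Finally, let $S'$ be obtained from $S$ by a move. If the guiding arc lies on $K$, first shorten it by a deformation so that it misses $A$. Clear $S$, treating the guiding arc as one more core, and perform the move so close to the support and the arc that it misses $B$. Then $T(S)$ and $T(S')$ differ by the same move.

\medskip\noindent\textbf{Case 2: a minimum.}
Let $S_u$ be a deformation with $S_0$ and $S_1$ clear, and let $P_u$ be its pockets. Thicken $B=B_0$ to concentric balls $B_r$, $0\le r\le1$, which meet $K$ only in the circle $K\cap B$. Shrink the pockets, for all $u$ at once, until they are so small that for each $u$ some sphere $\partial B_r$ misses $P_u$.

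For such an $r$, every pocket lies inside or outside $B_r$, so $P_u\cup B_r$ is a system of pockets for $K^-$. Use it in place of $P\cup B$ to define a state $T_r(S_u)$. Different values of $r$ give states that differ by an enlargement. The same $r$ works for nearby $u$, and $T_r(S_u)$ then varies by a deformation. So the class of $T_r(S_u)$ is independent of $r$ and locally constant in $u$. At $u=0,1$ we may take $r=0$, which shows that $T(S_0)$ and $T(S_1)$ are equivalent.

If two states differ by an enlargement or a move, apply to both an ambient isotopy that fixes $K$ and takes the pockets off $B$. Since $T$ changes none of $K\cup O$, $v$ and $\phi$, their images differ in the same way.
\end{proof}

\section{A calculus of moves}\label{sec:calculus}

\subsection{Overview}

\begin{theorem}[{\cite{HKM20}}]\label{thm:main}
Let $\K$ be a Kirby diagram of a closed oriented $4$-manifold $X$, and let $(L,v)$ and $(L',v')$ be banded unlink diagrams in $\K$. The surfaces they describe are isotopic in $X$ if and only if the diagrams are related by finitely many band moves.
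\end{theorem}

The ``if'' direction is Lemma~\ref{lem:easy}. For the converse, call a surface $\Sigma$ \emph{generic} if it misses $G$ and the index-$2$ points, and $h|_\Sigma$ is Morse with distinct critical values, none equal to $2$. We proceed in three steps.
\begin{enumerate}[1.]
\item We assign to each generic surface a class $\D(\Sigma)$ of banded links modulo band moves.
\item We check that this recovers $(L,v)$ from $\Sigma(L,v)$.
\item We show that $\D(\Sigma)$ does not change under isotopy.
\end{enumerate}

\subsection{The diagram of a generic surface}

\begin{definition}
Let $\Sigma$ be a surface missing the index-$2$ points. Let $J=[t_-,t_+]\subset(0,4)$, where $t_\pm$ are regular values of $h|_\Sigma$ other than $2$. A \emph{box over $J$} is a ball $B$ with a flat disk $\Delta$ and a smooth function $g\colon\Delta\to\R$ such that:
\begin{itemize}
\item for each $t\in J$, $K_t$ is transverse to $\partial B$ and $K_t\cap B=g^{-1}(t)$;
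\item $g^{-1}(J)$ is a disk;
\item either this disk contains exactly one critical point, which is nondegenerate, or it contains at most two and $g^{-1}(t_\pm)$ are single arcs.
\end{itemize}
We call $J$ a \emph{slab} if all critical points with values in $J$ lie in finitely many disjoint boxes $B_i$ over $J$. If $2\in J$, we also require these boxes and all $K_t$, $t\in J$, to miss $C$.
\end{definition}

Suppose that each critical point of $h|_\Sigma$ is nondegenerate or of birth--death type, that is, of the form $c\pm x^2+y^3$. Then every sufficiently short interval around a critical value, or around $2$, is a slab. Indeed, at a critical point the tangent plane is horizontal, so nearby $\Sigma$ is the graph of a function $g$ on an embedded disk in the level. Take a small ball around the point and then a short interval. The same balls and interval work for all nearby surfaces, with $\Delta$ and $g$ varying smoothly.

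In a slab, the movie outside the boxes is an isotopy of tangles. Extend it to an ambient isotopy $\theta_t$, with $\theta_{t_+}=\id$, that preserves each pair $(B_i,\Delta_i)$ and is supported away from $C$ if $2\in J$. Then $K_{t_+}$ and $\theta_{t_-}^{-1}K_{t_-}$ differ by one event in each box, together with the surgery if $2\in J$. These are the \emph{events of $J$}.

If $S$ is a state on $K_{t_+}$ clear of these events, make all the changes of Definition~\ref{def:event} at once and then apply $\theta_{t_-}$. Call the result $T_J(S)$. Two choices of $\theta$ differ by an isotopy preserving the boxes and the tangle outside them, so they give equivalent results.

Now let $\Sigma$ be generic. Cut an interval containing $h(\Sigma)$ and $2$ in its interior into slabs, each with at most one event and no cusp. By Proposition~\ref{prop:transport}, each of these slabs gives a map $\St(K_{t_+})\to\St(K_{t_-})$; a slab with no event acts by dragging. \emph{Sweeping} means composing these maps from the top down.

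\begin{lemma}\label{lem:slab}
Sweeping does not depend on the choices made. If $J$ is any slab of a generic surface and $S$ is clear of its events, then sweeping through $J$ takes the class of $S$ to the class of $T_J(S)$.
\end{lemma}

\begin{proof}
Suppose first that the sweep uses a subdivision of $J$ and boxes contained in the boxes $B_i$ of $J$. The isotopies used in the sweep can be chosen to agree with $\theta$ outside the $B_i$ and to preserve each $(B_i,\Delta_i)$. Outside the $B_i$, the state is then just carried along by $\theta$. The support of $S$ enters only the boxes of minima, and its pockets enter no box. So the state is clear of each event when that event is reached, and we need only look at what is added in each $B_i$.

For a maximum, nothing is added. For a saddle, we add a band in $\Delta_i$ joining the two arcs. For a minimum, the circle shrinks and is put in a small pocket; we enlarge this pocket to $B_i$ and undo the shrinking by a deformation.

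A cusp box contains either no critical points or, by Euler characteristic, a saddle and an extremum. A maximum followed by a saddle adds a band in $\Delta_i$ with both feet on the arc, which is a cap. A saddle followed by a minimum adds a pocket, a circle in $\Delta_i$ whose disk lies in that pocket, and a band in $\Delta_i$ joining the circle to the arc. This is an enlargement followed by a cup. In each case the class is the same as if nothing had been added.

We have reached $T_J(S)$ except for the marking. The two markings are isotopic relative to $C$, so they differ by a deformation. This proves the formula under our assumption.

Applied to a slab with one event, the formula shows that sweeping is unchanged when that slab is subdivided and its box is shrunk. Any two choices have a common refinement of this kind. So sweeping is independent of the choices, and our assumption was harmless.
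\end{proof}

\begin{definition}
Sweep the empty state from above a generic surface $\Sigma$ to below it. Let $\D(\Sigma)$ be the diagram of the resulting state, up to band moves.
\end{definition}

\begin{remark}\label{rem:ends}
A maximum takes the empty state to the empty state, and neither a minimum nor dragging changes the diagram of a state. So we may begin the sweep at any regular level $t>2$ with only maxima above it, and end at any regular level $t<2$ with only minima below it.
\end{remark}

\begin{lemma}\label{lem:recover}
For a banded unlink diagram $(L,v)$, the surface $\Sigma(L,v)$ has a generic smoothing $\Sigma$ for which $\D(\Sigma)$ is the class of $(L,v)$.
\end{lemma}

\begin{proof}
Smooth the corners so that each disk and each band contributes one critical point, with distinct critical values. Do this so that regular neighborhoods of the bands are the boxes of a short slab $J$ around $3/2$, with the movie constant outside them. The state is empty, with marking $\id$, when it reaches $J$. By Lemma~\ref{lem:slab}, it leaves $J$ with diagram isotopic to $(L,v)$ in $Y\setminus C$. Only minima remain, so Remark~\ref{rem:ends} applies.
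\end{proof}

\subsection{Invariance under isotopy}

We use Cerf's theorem~\cite{Ce} in the following form. Take a smooth path of functions on a closed manifold whose endpoints are Morse with distinct critical values. After a small perturbation fixing the endpoints, every critical point is nondegenerate or of birth--death type, and all but finitely many of the functions are Morse with distinct critical values.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:recover}, it suffices to show that $\D(\Sigma_0)=\D(\Sigma_1)$ for any isotopy $\Sigma_s$ between generic surfaces.

The track of the isotopy is three-dimensional. After a perturbation, it misses the index-$2$ points and the vertices of $G$, and it crosses the edges of $G$ transversally at finitely many distinct times. At such a crossing the surface is not tangent to the edge. Since $h$ is $|y|^2$ or $4-|y|^2$ there, $h|_{\Sigma_s}$ has a nondegenerate minimum at height $0$ or a nondegenerate maximum at height $4$.

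Away from these crossings $dh\ne0$ along the surfaces, so a small perturbation of the functions $h|_{\Sigma_s}$ is realized by moving the surfaces along the flow. Apply Cerf's theorem, cutting off the perturbation near the crossings, where none is needed. Also make the critical values cross $2$ transversally. Now every critical point is nondegenerate or of birth--death type, and $\Sigma_s$ is generic for all but finitely many $s$.

Fix any $s_0\in[0,1]$. It is enough to show that $\D(\Sigma_s)$ is the same for all generic $\Sigma_s$ with $s$ near $s_0$. Choose levels $t_0>\dots>t_n$, with $t_0>2>t_n$, such that each $J_j=[t_{j+1},t_j]$ is a slab for $\Sigma_{s_0}$ and any critical point above $t_0$ or below $t_n$ lies on $G$. For $s$ near $s_0$, the same intervals are slabs for $\Sigma_s$, with the same boxes. Moreover, $\Sigma_s$ has only maxima above $t_0$ and only minima below $t_n$.

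We claim that for each $j$ there is a smooth family of states $S_j(s)$ on the links $\Sigma_s\cap h^{-1}(t_j)$, defined for $s$ near $s_0$, that represents the result of sweeping down to $t_j$ whenever $\Sigma_s$ is generic. For $j=0$, take the empty states.

Given $S_j(s)$, use Lemma~\ref{lem:clear} to deform $S_j(s_0)$ until it is clear of the events of $J_j$. Drag the result to nearby $s$. The new family is equivalent to $S_j(s)$ for each $s$, and it is clear for $s$ near $s_0$ because clearness is an open condition. Let $S_{j+1}(s)$ be its image under $T_{J_j}$. The disks $\Delta_i$, the added bands and the isotopy $\theta$ can be chosen to vary smoothly with $s$, so this is a smooth family. By Lemma~\ref{lem:slab}, it represents the sweep whenever $\Sigma_s$ is generic. This proves the claim.

The diagrams of the states $S_n(s)$ form an isotopy of banded links in $Y\setminus C$. By Remark~\ref{rem:ends}, they represent $\D(\Sigma_s)$ for every generic $\Sigma_s$ with $s$ near $s_0$. So these classes agree.
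\end{proof}

\subsection{Existence of diagrams}
We have not needed the fact that every surface has a diagram. For completeness we recall the standard argument, which goes back to~\cite{KSS} for $S^4$; see also~\cite{MZ,HKM20}.

\begin{proposition}
Every surface in $X$ is described by a banded unlink diagram.
\end{proposition}

\begin{proof}
Make the surface generic and consider two consecutive events. Level-preserving isotopies, as in Lemma~\ref{lem:easy}, make the movie constant between them. They also let us move one event relative to the other by any isotopy of the intermediate level that preserves the link. Seen from that level, a minimum above or a maximum below is a ball disjoint from the link, so it can be moved off the other box. Saddles and the surgery are represented by arcs and circles, so they can be moved off one another. Events with disjoint boxes can be slid along the flow, past each other or to a common height. Repeating this, we bring the minima to height $1$, the saddles to height $3/2$ and the maxima to height $3$. The result is a smoothing of some $\Sigma(L,v)$.
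\end{proof}

\begin{thebibliography}{99}

\bibitem{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{Ch} O. Chterental, \emph{Yoshikawa moves on marked graphs via Roseman's theorem}, arXiv:1701.07170.

\bibitem{HKM20} M. Hughes, S. Kim and M. Miller, \emph{Isotopies of surfaces in 4-manifolds via banded unlink diagrams}, Geom. Topol. \textbf{24} (2020), 1519--1569.

\bibitem{HKM25} M. Hughes, S. Kim and M. Miller, \emph{Band diagrams of immersed surfaces in 4-manifolds}, Algebr. Geom. Topol. \textbf{25} (2025), 1731--1791.

\bibitem{J} A. Juh\'asz, \emph{Defining and classifying TQFTs via surgery}, Quantum Topol. \textbf{9} (2018), 229--321.

\bibitem{KSS} A. Kawauchi, T. Shibuya and S. Suzuki, \emph{Descriptions on surfaces in four-space, I: Normal forms}, Math. Sem. Notes Kobe Univ. \textbf{10} (1982), 75--125.

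\bibitem{KK} C. Kearton and V. Kurlin, \emph{All 2-dimensional links in 4-space live inside a universal 3-dimensional polyhedron}, Algebr. Geom. Topol. \textbf{8} (2008), 1223--1247.

\bibitem{Li} C. Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. \textbf{29} (1982), 289--298.

\bibitem{MZ} J. Meier and A. Zupan, \emph{Bridge trisections of knotted surfaces in 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10880--10886; arXiv:1710.01745.

\bibitem{Sw} F. J. Swenton, \emph{On a calculus for 2-knots and surfaces in 4-space}, J. Knot Theory Ramifications \textbf{10} (2001), 1133--1141.

\bibitem{Y} K. Yoshikawa, \emph{An enumeration of surfaces in four-space}, Osaka J. Math. \textbf{31} (1994), 497--522.

\end{thebibliography}

\end{document}
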